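\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{booktabs}
\allowdisplaybreaks

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dt}{\,\mathrm{d}t}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Knapsack Secretary Through Load Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the knapsack secretary problem, items with sizes and values arrive in uniformly random order and must be packed or discarded on arrival. Abels, Ladewig, Schewior, and Stinzend\"orfer (WAOA 2022) showed that the competitive ratio $1/e$ of the classic secretary problem can be matched when the capacity is $2$ and all sizes are $1$ or $2$. They suggested that the restriction on the capacity may be unnecessary. We confirm this: for sizes $1$ and $2$, the ratio $1/e$ is achievable for every capacity.

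We then drop the restriction on the sizes as well. Here $1/e$ is known to be out of reach, and the best known ratio is $1/5.59\approx0.179$ (Balkanski et al.; 2026). We give a $1/4$-competitive algorithm. The guarantee extends to the generalized assignment problem in random order, for which the best known ratio is $1/6.52$ (Klimm and Knaack; 2025).

Both results come from one algorithm. It fixes in advance how an upper bound on the load is distributed at each time, and it collects as much value as this \emph{schedule} permits.
\end{abstract}

\section{Introduction}

The classic secretary problem asks for the best of $n$ candidates who are inspected in uniformly random order, with every decision being final. The optimal success probability tends to $1/e$~\cite{Lindley,Dynkin}. In the \emph{knapsack} secretary problem~\cite{BIKK}, every candidate, or item, has a size and a value, and any set of items whose total size is at most a capacity $B$ may be selected. An algorithm is $\rho$-competitive if its expected value is at least $\rho$ times that of the best packing.

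Abels, Ladewig, Schewior, and Stinzend\"orfer~\cite{ALSS} proposed to approach the problem through special cases. Their main theorem is that $1/e$ can be achieved when $B=2$ and all sizes are $1$ or $2$. They named two further goals: extending this theorem to arbitrary $B$, and settling the ratio for arbitrary sizes. It has since turned out that the latter ratio is smaller than $1/e$~\cite{BCFT,GPP}. The known bounds on it, about $0.179$~\cite{BCFT} and $0.36437$~\cite{GPP}, are a factor of two apart.

This paper reaches the first goal and makes progress on the second. For sizes $1$ and $2$, we achieve $1/e$ for every capacity. For arbitrary sizes, we achieve $1/4$, even with several bins and bin-dependent sizes and values.

\subsection{Related Work}

The first constant ratio for knapsack secretary, $1/(10e)$, is due to Babaioff et al.~\cite{BIKK}. It was raised to $1/8.06$ by Kesselheim et al.~\cite{KRTV}, to $1/6.65$ by Albers, Khan, and Ladewig~\cite{AKL}, to $(1-\ln2)/2\approx1/6.52$ by Klimm and Knaack~\cite{KK}, and to $1/5.59$ by Balkanski et al.~\cite{BCFT}. The bound of Klimm and Knaack also holds for the generalized assignment problem (GAP), and we know of no better one there. When all items are small compared with the capacity, ratios close to $1$ are possible~\cite{KRTV}. This covers sizes $1$ and $2$ once $B$ is sufficiently large.

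For sizes $1$ and $B$ with $B\to\infty$, Abels et al.~\cite{ALSS} show that the best ratio of an ordinal algorithm is $1/(e+1)\approx0.269$. Balkanski et al.~\cite{BCFT} and Garbea, Patel, and Pountourakis~\cite{GPP} use such instances to rule out $1/e$ for all algorithms. Garbea et al.\ also give a $(1/5.10-o(1))$-competitive algorithm for sizes $1$ and $B$ and every fixed $B$, which our general result improves.

We build on several earlier ideas. Optimizing over the set of arrived items, of which the current item is a uniformly random member, goes back to Kesselheim et al.~\cite{KRTV}. Abdi et al.~\cite{ABHM} maintain linear constraints on the distribution of the algorithm's state, conditioned on that set, to obtain $1/e$ for linear matroids; B\'erczi et al.~\cite{BDLSV} obtain that ratio independently. Jiang, Ma, and Zhang~\cite{JMZ} track the distribution of the load of a knapsack when the item distributions are known. Finally, Balkanski et al.~\cite{BCFT} offset a size-dependent shortfall in selection probability by the extra probability of the most valuable items. Section~\ref{sec:final} uses an accounting of this kind.

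\subsection{Our Contribution}

Our algorithm keeps a \emph{level}, an upper bound on the load, whose distribution at each time is the same for all instances. Packing an item moves probability mass to the right, across all points that the item covers. The schedule says how much mass may cross each point, and the algorithm spends this budget in the most valuable way. A structural lemma (Lemma~\ref{lem:structure}) shows that it suffices to exhibit a good way of spending the budget on the items of one optimal packing. All other items can be ignored in the analysis.

For sizes $1$ and $2$, we give schedules for the capacities $1$, $3$, $4$, and $6$. Every capacity other than $2$ can be split into compartments of these capacities, and capacity $2$ is the case solved in~\cite{ALSS}.

For arbitrary sizes, the level is distributed as an \emph{atom} at $0$ plus a uniform \emph{window} $[0,\ell)$. The atom keeps the knapsack empty for an item that fills it entirely. The window serves small items. The two parts share one budget: the mass that the atom has to give up in case a large item comes is otherwise available for refilling the window. The schedule therefore needs no separate reserve for the many small items that arrive late.

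We do not determine the optimal ratio for arbitrary sizes. Our algorithm uses the numerical values, and, unlike~\cite{BCFT}, we make no claim about its running time.

\section{Preliminaries}

We work with GAP. There are $n$ items and a finite set of bins. Bin $b$ has capacity $B_b$, and item $i$ has size $s_{i,b}>0$ and value $v_{i,b}\ge0$ in bin $b$. An online algorithm knows $n$ and the capacities. The items arrive in uniformly random order and reveal their sizes and values. Each is irrevocably packed into one bin in which it fits, or rejected. Knapsack secretary is the case of one bin, and we omit the index $b$ whenever the bin is clear. The algorithm $\ALG$ is $\rho$-competitive if $\E[v(\ALG)]\ge\rho\cdot v(\OPT)$ on all instances, where $\OPT$ is an optimal offline packing. We assume that items carry distinct labels that do not depend on the arrival order; random labels will do.

For a measure $\nu$, we write $|\nu|$ for its total mass. We also write $x^+=\max\{x,0\}$ and $[k]=\{1,\dots,k\}$.

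\begin{definition}[Schedule]
A \emph{schedule of mass $M$} for a bin of capacity $B$ is a family $(\mu_t)_{t\in(0,1]}$ of measures on $[0,B)$ with $|\mu_t|\le M$ and the following property. For each $z\in[0,B)$, the function $t\mapsto G_t(z):=\mu_t([0,z])$ is continuous, non-increasing, and piecewise continuously differentiable. The \emph{budget} of the schedule is
\[
\varphi_t(z):=-t\cdot\frac{\partial}{\partial t}G_t(z)\,.
\]
\end{definition}

The values of the budget at the finitely many kinks of $t\mapsto G_t(z)$ will not matter. An item of size $s$ that is packed at level $y$ \emph{crosses} the point $z$ if $y\le z<y+s$.

\begin{definition}[Plan]
Let $\mu$ be a measure and $\varphi$ a non-negative function on $[0,B)$. A \emph{$(\mu,\varphi)$-plan} for a set $A$ of items consists of measures $\nu_i\le\mu$, $i\in A$, such that $\nu_i$ is concentrated on $[0,B-s_i]$ and
\begin{equation}\label{eq:plan}
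\sum_{i\in A}\nu_i\bigl((z-s_i,z]\bigr)\le\varphi(z)\qquad\text{for all }z\in[0,B)\,.
\end{equation}
We say that item $i$ \emph{takes} $\nu_i$, and we call the left-hand side the \emph{flow} across $z$.
\end{definition}

Different items may take the same part of $\mu$, since only one of them arrives in any given round.

\begin{definition}[Strategy and yield]
A \emph{strategy} for a set $T$ of items specifies, for every $t\in(0,1]$ and $A\subseteq T$, a $(\mu_t,\varphi_t)$-plan $(\nu_i^{t,A})_{i\in A}$ that depends measurably on $t$. The \emph{yield} of $i\in T$ is
\[
a_i:=\int_0^1\E\bigl[\,|\nu_i^{t,A}|\;\big|\;i\in A\bigr]\dt\,,
\]
where $A$ contains each item of $T$ independently with probability $t$.
\end{definition}

\section{Matching $1/e$ for Every Capacity}

We first describe the algorithm, which works for arbitrary sizes. Fix a schedule for each bin. Let $\tau_1<\dots<\tau_n$ be the order statistics of $n$ independent uniform points in $[0,1]$. The density of $\tau_j$ is
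\[
f_j(t)=j\binom nj t^{j-1}(1-t)^{n-j}\,.
\]
For each bin, let $\mu^j$, $G^j$, and $\varphi^j$ be the averages of $\mu_t$, $G_t$, and $\varphi_t$ with respect to $f_j$. Let $\lambda^j$ be the probability distribution on $[0,B]$ that equals $\mu^j/M$ on $[0,B)$ and has its remaining mass at $B$. Since $\Pr[\tau_j\le t<\tau_{j+1}]=\binom njt^j(1-t)^{n-j}=tf_j(t)/j$, we have
\begin{equation}\label{eq:step}
G^j(z)-G^{j+1}(z)=\E\left[\int_{\tau_j}^{\tau_{j+1}}\frac{\varphi_t(z)}{t}\dt\right]=\frac{\varphi^j(z)}{j}\qquad\text{for }j<n\,.
\end{equation}

\begin{algorithm}[ht]
\textbf{Input:} Items arriving in uniformly random order, a schedule for each bin.\\
\textbf{Output:} A feasible packing.\\
For each bin, draw a level from $\lambda^1$\;
\For{round $j=1$ to $n$}{
Let $S$ be the set of the first $j$ items\;
Choose, as a function of $S$ only, a partition $(A_b)_b$ of $S$ and a $(\mu_b^j,\varphi_b^j)$-plan for each $A_b$, maximizing $\sum_b\sum_{i\in A_b}v_{i,b}\,|\nu_i|/M_b$\;
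Let $i$ be the current item, $b$ the bin with $i\in A_b$, and $y$ the level of $b$\;
With probability $(\mathrm d\nu_i/\mathrm d\mu_b^j)(y)$, pack $i$ into $b$ and add $s_{i,b}$ to the level\;
If $j<n$, raise the level of each bin so that, given $S$, it has distribution $\lambda^{j+1}$\;
}
\caption{Schedule algorithm}
\label{alg}
\end{algorithm}

We denote Algorithm~\ref{alg} by $\ALG$. The density $\mathrm d\nu_i/\mathrm d\mu^j$ is taken to be $0$ outside $[0,B-s_i]$. The level is thus always between the true load and $B$, and the packing is feasible. The maximum in each round is attained: there are finitely many partitions, the densities of the plans form a weak-$*$ compact set, and the objective is weak-$*$ continuous.

\subsection{Structural Lemma}

\begin{lemma}\label{lem:structure}
The last step of each round of $\ALG$ can always be carried out. Moreover, let $(T_b)_b$ be disjoint sets of items, and fix a strategy for each $T_b$ under the schedule of bin $b$. Then
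\[
\E[v(\ALG)]\ge\sum_b\frac1{M_b}\sum_{i\in T_b}a_i\,v_{i,b}\,.
\]
\end{lemma}

\begin{proof}
We show by induction that, conditioned on the set of the first $j-1$ items, the level of each bin has distribution $\lambda^j$ at the start of round $j$. This is clear for $j=1$.

Condition on the set $S$ of the first $j$ items. This fixes the partition and the plans. The current item $i$ is uniform in $S$. Given $i$, the earlier items are a uniformly random ordering of $S\setminus\{i\}$, so each level has distribution $\lambda^j$. After the packing step, the level of bin $b$ is therefore at most $z<B$ with probability
\[
\frac1M\Bigl(G^j(z)-\frac1j\sum_{i\in A_b}\nu_i\bigl((z-s_i,z]\bigr)\Bigr)\ge\frac1M\Bigl(G^j(z)-\frac{\varphi^j(z)}j\Bigr)=\frac{G^{j+1}(z)}M\,,
\]
by~\eqref{eq:plan} and~\eqref{eq:step}. So $\lambda^{j+1}$ stochastically dominates the conditional distribution of the level. Both distributions are determined by $S$, and the algorithm can use their quantile coupling to raise the level as required. This completes the induction.

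By the same argument, the expected value gained in round $j$, given $S$, is $1/j$ times the maximized objective. One feasible choice is to assign $T_b\cap S$ to bin $b$, to use the $f_j$-average of the plans $\nu^{t,T_b\cap S}$, and to give the zero measure to all other items. Its objective is $\int_0^1f_j(t)F_t(S)\dt$, where
\[
F_t(S):=\sum_b\frac1{M_b}\sum_{i\in T_b\cap S}v_{i,b}\,\bigl|\nu_i^{t,T_b\cap S}\bigr|\,.
\]
Let $S_j$ be a uniformly random set of $j$ items, and let $S^t$ contain each item independently with probability $t$. Summing over the rounds gives
\[
\E[v(\ALG)]\ge\int_0^1\frac1t\sum_{j=1}^n\binom njt^j(1-t)^{n-j}\,\E[F_t(S_j)]\dt=\int_0^1\frac{\E[F_t(S^t)]}t\dt\,.
\]
The claim follows because $\Pr[i\in S^t]=t$.
\end{proof}

\subsection{Four Small Capacities}

For the rest of this section, all sizes are $1$ or $2$, and all schedules have mass $1$ and are supported on the integers. It then suffices to check~\eqref{eq:plan} for integer $z$. We write $\mu(z)$ for $\mu_t(\{z\})$ and omit the index $t$ elsewhere too. Call a capacity $B$ \emph{good} if it has such a schedule under which every set $T$ of total size at most $B$ has a strategy with all yields at least $1/e$.

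\begin{lemma}\label{lem:odd}
The capacities $1$ and $3$ are good.
\end{lemma}

\begin{proof}
Let $m=\min\{1,1/(et)\}$. We use the zero plan for $t\le1/e$. For $t>1/e$, we have $-t\,\partial m/\partial t=m$, and $\int_{1/e}^1m\dt=1/e$.

For $B=1$, set $\mu(0)=m$. The budget is $m$, and the only item of $T$ takes all of $\mu$.

For $B=3$, set $\mu(0)=m^2$ and $\mu(1)=\mu(2)=m(1-m)$. Then $G(0)=m^2$, $G(1)=m$, and $G(2)=2m-m^2$, so for $t>1/e$,
\[
\varphi(0)=2\mu(0)\,,\qquad\varphi(1)=m=\mu(0)+\mu(1)\,,\qquad\varphi(2)=2\mu(2)\,.
\]
Suppose that $T$ contains an item of size $2$. This item takes all mass at levels $0$ and $1$. The other item, if there is one, takes all mass at levels $0$ and $2$. The flows are within the budget, and each item takes mass $m$.

Otherwise, $T$ consists of at most three items of size $1$. Each item of $A$ takes a $\min\{1,2/|A|\}$ fraction of the mass at levels $0$ and $2$, and half of the mass at level $1$. The flow across $1$ is at most $\frac32m(1-m)\le m$, because $m\ge1/e$. Since $\Pr[|A|=3\mid i\in A]\le t^2$, the yield is at least
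\[
\int_{1/e}^1\left(m\Bigl(1-\frac{t^2}3\Bigr)+\frac{m(1-m)}2\right)\dt=\frac1e-\frac{1-e^{-2}}{6e}+\frac1{2e^2}>\frac1e\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:even}
The capacities $4$ and $6$ are good.
\end{lemma}

\begin{proof}
Let $B=2p$ with $p\in\{2,3\}$. For $t\le0.4$, set $\mu(0)=\min\{1,0.3/t\}$ and $\mu(1)=1-\mu(0)$. For $t>0.4$, let $L=\ln(t/0.4)$ and $\pi_k=e^{-pL}(pL)^k/k!$, and set
\[
\mu(2k)=\tfrac34\pi_k\,,\qquad\mu(2k+1)=\tfrac14\pi_k\qquad\text{for }k=0,\dots,p-1\,.
\]
The two definitions agree at $t=0.4$. For $0.3<t\le0.4$, we have $\varphi(0)=\mu(0)$. For $t>0.4$, the identity $-\frac{\partial}{\partial L}(\pi_0+\dots+\pi_k)=p\pi_k$ gives
\[
\varphi(z)=p\cdot\bigl(\mu(z-1)+\mu(z)\bigr)\,,\qquad\text{where }\mu(-1):=0\,.
\]

For $t\le0.3$, we use the zero plan. For $0.3<t\le0.4$, the size-$1$ items of $A$ share the mass at level $0$ equally. There are at most $2p$ such items in $T$, so each of them gains a yield of at least
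\[
Y:=\int_{0.3}^{0.4}\frac{0.3}t\dt\cdot\E\left[\frac1{1+\mathrm{Bin}(2p-1,0.4)}\right]=0.3\ln\frac43\cdot\frac{1-0.6^{2p}}{0.8p}\,.
\]

For $t>0.4$, split $T$ into at most $p$ groups, each of total size at most $2$. We let each group cause a flow of at most $\mu(z-1)+\mu(z)$ across $z$. Write $P=\pi_0+\dots+\pi_{p-1}=|\mu|$.
\begin{itemize}
\item An item of size $2$ takes all mass at levels up to $2p-2$, that is, mass $P-\pi_{p-1}/4$.
\item An item of size $1$ that is the only member of its group in $A$ takes all of $\mu$.
\item If two members of a group are in $A$, each takes half of the mass at every even level and all mass at every odd level, that is, mass $5P/8$. This is allowed because $2\mu(z)\le\mu(z-1)+\mu(z)$ for odd $z$.
\end{itemize}
With integrals over $[0.4,1]$, the yield is thus at least $\int P-\frac14\int\pi_{p-1}$ for size $2$ and at least $\int P-\frac38\int tP+Y$ for size $1$. With $\Lambda=\ln(5/2)$, the terms are as follows.
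\begin{center}
\begin{tabular}{c|ll}
\toprule
 & $p=2$ & $p=3$\\
\midrule
$\int P$ & $0.72-0.32\Lambda>0.42678$ & $0.798-0.24\Lambda-0.144\Lambda^2>0.45718$\\
$\int\pi_{p-1}$ & $0.48-0.32\Lambda<0.18679$ & $0.378-0.144\Lambda-0.144\Lambda^2<0.12516$\\
$\int tP$ & $0.16(\Lambda+\Lambda^2)<0.28095$ & $1.248-0.768\Lambda-0.288\Lambda^2<0.30249$\\
$Y$ & $>0.04694$ & $>0.03428$\\
\midrule
yield, size $2$ & $>0.3800$ & $>0.4258$\\
yield, size $1$ & $>0.3683$ & $>0.3780$\\
\bottomrule
\end{tabular}
\end{center}
All four yields exceed $1/e<0.3679$.
\end{proof}

\subsection{Arbitrary Capacities through Compartments}

\begin{theorem}\label{thm:12}
For knapsack secretary with sizes $1$ and $2$ and any capacity $B\in\mathbb N\setminus\{2\}$, there is an algorithm that is $1/e$-competitive for every $n$.
\end{theorem}

\begin{proof}
If $B\in\{1,3\}$, apply Lemmas~\ref{lem:structure} and~\ref{lem:odd}. If $B\ge4$, split the knapsack into compartments of capacity $4$ or $6$, plus one compartment of capacity $1$ if $B$ is odd. Treat the compartments as bins in which the items have their original sizes and values.

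Any feasible packing can be distributed over these bins. Indeed, it has at most $\lfloor B/2\rfloor$ items of size $2$, which fit into the even compartments, and the items of size $1$ fill the space that is left. Apply Lemma~\ref{lem:structure} to the resulting parts of $\OPT$, using Lemmas~\ref{lem:odd} and~\ref{lem:even}.
\end{proof}

For $B=2$, the boosting algorithm of Abels et al.~\cite[Theorem~1]{ALSS} is $(1/e-o(1))$-competitive as $n\to\infty$. So the ratio $1/e$ is achievable, in this asymptotic sense, for all capacities. No larger constant holds for all capacities, since for $B\le3$ the problem contains the classic secretary problem.

\section{Achieving $1/4$ for Arbitrary Sizes}

\begin{theorem}\label{thm:general}
There is an algorithm for GAP in random order, and hence for knapsack secretary, that is $1/4$-competitive for every $n$.
\end{theorem}

By Lemma~\ref{lem:structure}, we may consider one bin at a time, and we scale its capacity to $1$. We give a schedule of mass $4$ such that every set $T$ of total size at most $1$ has a strategy with $\sum_{i\in T}a_iv_i\ge\sum_{i\in T}v_i$.

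Fix such a set $T$ and number its items $1,2,\dots$ by non-increasing value. Call an item \emph{small} if its size is at most $1/2$ and \emph{large} otherwise. Let
\[
r_i:=\min\{s_i,1-s_i\}\qquad\text{and}\qquad R:=\sum_{i\in T}r_i\le1\,.
\]
At most one item of $T$ is large. If there is one, we write its size as $1-\delta$ with $0\le\delta<1/2$. The other items then have total size at most $\delta$, so $R\le2\delta$.

\subsection{The Schedule and the Strategy}

Let $h=12/11$ and $\beta=4h/5=48/55$. The measure $\mu_t$ has an atom of mass $q=q(t)$ at $0$, and it has density $g=g(t):=h/\ell(t)$ on the window $[0,\ell)$. Thus $G_t(z)=q+h\min\{1,z/\ell\}$. Table~\ref{tab} defines $q$ and $\ell$ and lists the resulting budget. Both functions are continuous, $q$ is positive and non-increasing, $\ell$ is non-decreasing, and $q+h\le4$. So this is a schedule of mass $4$. Note that $g\le q$ in Phase~II and $g=q$ in Phase~III.

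\begin{table}[ht]
\centering
\caption{The schedule for arbitrary sizes.}
\label{tab}
\begin{tabular}{cc|cc|cc}
\toprule
Phase & $t$ & $q$ & $\ell$ & $\varphi_t(z)$ for $z<\ell$ & $\varphi_t(z)$ for $z\ge\ell$\\
\midrule
I & $(0,0.3]$ & $32/11$ & $7t/3$ & $gz$ & $0$\\
II & $(0.3,0.56]$ & $\beta/t$ & $0.7$ & $q$ & $q$\\
III & $(0.56,0.8]$ & $\beta/t$ & $5t/4$ & $q+gz$ & $q$\\
IV & $(0.8,1]$ & $h\cdot(0.96/t^2-1/2)$ & $1$ & $2q+h$ & --\\
\bottomrule
\end{tabular}
\end{table}

We now give the plan for a set $A\subseteq T$. In Phase~I, fix an ordering of $A$, and let $y_i$ be the total size of the items before $i$. Item $i$ takes the part of the window in $[y_i,\ell-s_i]$, which may be empty. There is no flow across any $z\ge\ell$. Since the intervals $[y_i,y_i+s_i)$ are disjoint, the flow across $z<\ell$ is at most
\[
g\sum_{i\in A}\min\{s_i,(z-y_i)^+\}\le gz\,.
\]
We use the average of these plans over all orderings of $A$.

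In Phases II to IV, every item $i\in A$ takes the part of the window in $[0,1-s_i]$. This causes a flow of at most $g\min\{z,r_i\}$ across $z$. In total, the window thus causes a flow of at most $gV$, where $V:=\sum_{i\in A}r_i\le1$. The rest of the budget goes to the atom. Call the item $f=\min A$ the \emph{leader}.
\begin{itemize}
\item In Phase II, and in Phase III if $s_f>\ell$, the leader takes mass $q-gV\ge0$ from the atom. The total flow is at most $q$.
\item In Phase III if $s_f\le\ell$, the leader takes mass $q-gV+gr_f\le q$ from the atom. The flow across $z\ge s_f$ is at most $gV\le q$. The flow across $z<s_f$ is at most $(q-gV+gr_f)+g(V-r_f)+gz=q+gz$.
\item In Phase IV, the first two items of $A$ (or its only item) each take the whole atom. The total flow is at most $2q+hV\le2q+h$.
\end{itemize}
So~\eqref{eq:plan} holds in all phases. The analysis uses the following constants:
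\begin{align*}
\gamma&:=\int_{0.3}^{0.8}g\dt=0.26\cdot\frac{120}{77}+\beta\ln\frac{10}7\in(0.71647,\,0.7165)\,,&
d_1&:=\int_{0.56}^{0.8}g\dt=\beta\ln\frac{10}7>0.3112\,,\\
\gamma'&:=\int_{0.3}^{0.8}tg\dt=0.1118\cdot\frac{120}{77}+0.24\beta<0.3837\,,&
d_2&:=\int_{0.56}^{0.8}(1-t)g\dt=d_1-0.24\beta>0.1018\,.
\end{align*}
Note also that $\int_{0.3}^1g\dt=\gamma+h/5>0.9346$.

\subsection{The Yield from the Window}

Let $w_i$ be the part of the yield $a_i$ that comes from the window.

\begin{lemma}\label{lem:window}
If $i$ is large, then $w_i\ge(\gamma+h/5)\,\delta$. If $i$ is small, then
\[
w_i\ge0.95-0.966\,s_i\qquad\text{and}\qquad w_i\ge1-1.392\,s_i\,.
\]
\end{lemma}

\begin{proof}
Let $s=s_i$. Phases II to IV contribute
\[
W(s):=\int_{0.3}^1\min\{h,\,g(1-s)\}\dt\,,
\]
which is concave in $s$. In these phases $\ell\ge0.7$, so
\[
W(s)=\begin{cases}
h(0.5-0.8s)+(1-s)\bigl(\beta\ln\frac1{1-s}+\frac h5\bigr)&\text{if }s\le0.3,\\[2pt]
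(\gamma+\frac h5)(1-s)&\text{if }s\ge0.3.
\end{cases}
\]
This proves the claim for a large item. It also gives
\[
W(0)>0.76363\,,\quad W(1/8)>0.72924\,,\quad W(1/4)>0.67921\,,\quad W(1/2)>0.46732\,.
\]

In Phase~I, each other item of $T$ belongs to $A$ and precedes $i$ with probability $t/2$. Hence $\E[y_i\mid i\in A]\le t(1-s)/2$, and the expected mass taken by $i$ is at least
\[
g\Bigl(\ell-s-\frac{t(1-s)}2\Bigr)=h\Bigl(\frac{11+3s}{14}-\frac{3s}{7t}\Bigr)\,.
\]
The mass is also non-negative, so we may integrate this bound over $[\tau,0.3]$ for any $\tau\in(0,0.3)$. We obtain $w_i\ge W(s)+U_\tau(s)$, where
\[
U_\tau(s):=\frac67(0.3-\tau)-h\Bigl(\frac37\ln\frac{0.3}\tau-\frac3{14}(0.3-\tau)\Bigr)s\,.
\]
The function $W+U_\tau$ is concave. To compare it with a linear function on an interval, it therefore suffices to check the endpoints.
\begin{center}
\begin{tabular}{ccc|c|cc}
\toprule
$\tau$ & lower bound on $U_\tau$ & interval & $W+U_\tau$ at endpoints & target & target at endpoints\\
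\midrule
$0.08$ & $0.18857-0.5666s$ & $[0,1/4]$ & $>0.952$, $>0.726$ & $0.95-0.966s$ & $0.95$, $0.7085$\\
$0.2$ & $0.08571-0.1662s$ & $[1/4,1/2]$ & $>0.723$, $>0.469$ & $0.95-0.966s$ & $0.7085$, $0.467$\\
$0.024$ & $0.23657-1.1164s$ & $[0,1/8]$ & $>1.0001$, $>0.8262$ & $1-1.392s$ & $1$, $0.826$\\
\bottomrule
\end{tabular}
\end{center}
This proves the first bound on $[0,1/2]$ and the second on $[0,1/8]$. For $s\ge1/8$, the first bound implies the second.
\end{proof}

\subsection{The Yield from the Atom}

For $k\in\mathbb N$, define
\[
K_k:=\int_{0.3}^{0.8}q\cdot\frac{1-(1-t)^k}t\dt+\int_{0.8}^1q\cdot\frac{\E[\min\{2,\mathrm{Bin}(k,t)\}]}t\dt\,.
\]
For $k\le|T|$, define
\[
D_k:=\sum_{i=1}^kr_i\int_{0.56}^{0.8}g\,(1-t)^{i-1}\,\mathbf 1[s_i\le\ell]\dt\ \ge0\,.
\]
Since $\ell\ge0.7$ in Phase~III, the term of an item $i\in\{1,2\}$ in $D_k$ equals $d_ir_i$ whenever $s_i\le0.7$.

\begin{lemma}\label{lem:atom}
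For every $k\le|T|$,
\[
\sum_{i=1}^ka_i\ge\sum_{i=1}^kw_i+K_k+D_k-\gamma R\,.
\]
For $k=1$, the term $\gamma R$ may be replaced with $\gamma r_1+\gamma'(R-r_1)$.
\end{lemma}

\begin{proof}
Given $i\in A$, item $i$ is the leader with probability $(1-t)^{i-1}$. If it is, the conditional expectation of $V$ is $r_i+t\sum_{j>i}r_j$. We sum over $i\in[k]$ and integrate over Phases II and III.

The terms $q$ give the first integral in $K_k$, and the terms $gr_f$ give $D_k$. The terms $gV$ give the integral of
\[
g\sum_{i=1}^k(1-t)^{i-1}\Bigl(r_i+t\sum_{j>i}r_j\Bigr)=g\Bigl(\sum_{j\le k}r_j+\bigl(1-(1-t)^k\bigr)\sum_{j>k}r_j\Bigr)\,.
\]
This integral is at most $\gamma R$, and for $k=1$ it equals $\gamma r_1+\gamma'(R-r_1)$.

In Phase~IV, exactly $\min\{2,|A\cap[k]|\}$ items of $[k]$ take the atom. Since each item is in $A$ with probability $t$, this gives the second integral in $K_k$.
\end{proof}

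\begin{lemma}\label{lem:K}
The sequence $(K_k)$ is non-decreasing, and
\[
K_1>1.0087,\quad K_2>1.5810,\quad K_3>1.8363,\quad K_4>1.9621,\quad K_5>2.0359,\quad K_8>2.1121\,.
\]
\end{lemma}

\begin{proof}
Both integrands are non-decreasing in $k$. The second integrand is $q$, $2q$, and $q(3-t^2)$ for $k=1,2,3$, with integrals $0.14h$, $0.28h$, and $E:=116h/375$. Let $x=\ln(8/3)$. Expanding the first integrand gives
\begin{gather*}
K_1=\beta x+0.14h\,,\qquad K_2=\beta(2x-0.5)+0.28h\,,\qquad K_3=\beta(3x-1.225)+E\,,\\
K_4\ge\beta(4x-2.0617)+E\,,\qquad K_5\ge\beta(5x-2.958)+E\,.
\end{gather*}
Finally, $\int_{0.3}^{0.8}(1-t)^8t^{-2}\dt\le0.7^9/(9\cdot0.09)$, so $K_8\ge\beta\,(25/12-0.7^9/0.81)+E$. Substituting $x=0.9808292\ldots$ gives the stated bounds.
\end{proof}

\subsection{Combining the Yields}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show that
\begin{equation}\label{eq:prefix}
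a_1+\dots+a_k\ge k\qquad\text{for all }k\le|T|\,.
\end{equation}
As the values are non-increasing and non-negative, summation by parts then gives $\sum_ia_iv_i\ge\sum_iv_i$. Applying this to the content of each bin in $\OPT$, Lemma~\ref{lem:structure} with $M=4$ proves the theorem. We distinguish three cases and use Lemmas~\ref{lem:window} to~\ref{lem:K} throughout.

\medskip\noindent\emph{Case $k\ge3$.}
Let $(\eta,\kappa)=(0.05,\,0.966)$ if $k\le7$, and $(\eta,\kappa)=(0,\,1.392)$ if $k\ge8$. Every small item satisfies $1-w_i\le\eta+\kappa s_i$. We claim that
\[
\sum_{i=1}^k(1-w_i)\le k\eta+\kappa\,.
\]
This is immediate if all items of $[k]$ are small. Otherwise, since $\kappa>0.9346$ and $\delta<1/2$, the sum is at most
\[
1-0.9346\,\delta+(k-1)\eta+\kappa\delta\le0.5327+(k-1)\eta+\kappa/2\,.
\]
The claim follows because $0.5327\le\eta+\kappa/2$ for both choices of $(\eta,\kappa)$.

As $R\le1$, it remains to check that $K_k\ge k\eta+\kappa+\gamma$.
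\begin{center}
\begin{tabular}{c|cccc}
\toprule
$k$ & $3$ & $4,5$ & $6,7$ & $\ge8$\\
\midrule
upper bound on $k\eta+\kappa+\gamma$ & $1.8325$ & $1.9325$ & $2.0325$ & $2.1085$\\
lower bound on $K_k$ & $1.8363$ & $1.9621$ & $2.0359$ & $2.1121$\\
\bottomrule
\end{tabular}
\end{center}

\medskip\noindent\emph{Case $k=2$.}
If both items are small, then $s_1,s_2\le1/2$ gives
\begin{align*}
a_1+a_2&\ge1.9-(0.966-d_1)s_1-(0.966-d_2)s_2+K_2-\gamma\\
&\ge1.9-0.966+0.2065+1.5810-0.7165>2\,.
\end{align*}
Otherwise, one item has size $1-\delta$, the other has size $s\le\delta$, and $R\le2\delta$. Hence
\[
a_1+a_2\ge0.9346\,\delta+0.95-0.966s+1.5810+D_2-1.433\,\delta\,.
\]
If $\delta<0.3$, we drop $D_2$ and obtain at least $2.531-1.4644\,\delta>2$. If $\delta\ge0.3$, then $D_2=d_1r_1+d_2r_2$ with $\{r_1,r_2\}=\{\delta,s\}$. Since $d_1,d_2<0.966$, the bound is smallest for $s=\delta$. There it is at least $2.531-1.0514\,\delta>2$.

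\medskip\noindent\emph{Case $k=1$.}
If item $1$ is small and has size $s$, then $R-r_1\le1-s$, and
\[
a_1\ge0.95-0.966s+K_1+d_1s-\gamma s-\gamma'(1-s)\ge1.575-0.9876s>1\,.
\]
If it is large, then $r_1=\delta$ and $R-r_1\le\delta$, so
\[
a_1\ge(\gamma+h/5)\delta+K_1+D_1-\gamma\delta-\gamma'\delta\ge K_1+D_1-0.1656\,\delta\,.
\]
For $\delta\ge0.3$, we have $D_1=d_1\delta$ and thus $a_1\ge K_1>1$. For $\delta<0.3$, the condition $s_1\le\ell$ holds in Phase~III exactly when $t\ge0.8(1-\delta)$. Therefore $D_1=\beta\delta\ln\frac1{1-\delta}\ge\beta\delta^2$, and
\[
a_1\ge K_1+\beta\delta^2-0.1656\,\delta\ge1.0087-\frac{0.1656^2}{4\beta}>1\,.
\]
This proves~\eqref{eq:prefix}.
\end{proof}

\section{Conclusion}

With sizes $1$ and $2$, a knapsack of any capacity admits the ratio of the classic secretary problem. With arbitrary sizes, the optimal ratio lies between $1/4$ and the bound $0.36437$ of Garbea et al.~\cite{GPP}. Its exact value remains open.

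The constants in Table~\ref{tab} were chosen to keep the proof short, and we do not claim that they are optimal. We do not know whether some schedule attains $1/(e+1)$, the ratio that Abels et al.~\cite{ALSS} obtain for sizes $1$ and $B$ with $B$ large. Our analysis also gives no credit for items outside the optimal packing, whereas the analysis of boosting depends on such credit. Combining the two ideas seems a natural way to narrow the remaining gap.

\end{document}
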